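# A short proof that the corona algebra of the stabilized Jiang–Su algebra has real rank zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ng proved that $M(A\otimes\mathcal K)/(A\otimes\mathcal K)$ has real rank zero for a class of simple C\*-algebras $A$ with unique trace, including the Jiang–Su algebra $\mathcal Z$. We give a direct proof that uses only functional calculus and strict comparison in $A$. The projection needed to open a spectral gap is given by an explicit formula.

## 1. Introduction

A unital C\*-algebra has *real rank zero* if its invertible self-adjoint elements are dense in its self-adjoint elements [BP]. We write $\pi\colon M(B)\to M(B)/B$ for the quotient map. The main theorem of Lin and Ng is the following.

**Theorem A** ([LN, Theorems 5.8 and 5.9]). *Let $A$ be a unital, separable, simple, $\mathcal Z$-stable C\*-algebra with a unique tracial state. Suppose that $A\otimes U$ has tracial rank zero for some infinite-dimensional UHF algebra $U$. Then $M(A\otimes\mathcal K)/(A\otimes\mathcal K)$ has real rank zero. In particular, this holds for $A=\mathcal Z$.*

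### Previous results

Real rank zero of the corona was known earlier for σ-unital simple algebras that are purely infinite (Zhang [Zh]), or that have real rank zero and stable rank one (Lin [L1]).

The proof in [LN] goes through an ideal $J$ lying between $A\otimes\mathcal K$ and its multiplier algebra. Most of that paper is spent proving $K_1(J)=0$. This uses exponential length estimates, obtained from uniqueness theorems and homotopy lemmas of the classification programme. It also uses a comparison theory for multipliers. The theorem then follows from pure infiniteness of two subquotients, the six-term exact sequence, and the Brown–Pedersen extension theorem.

Ng [Ng, Theorem 3.8] extended the result. As quoted in [Th], his theorem covers nonunital separable simple algebras with strict comparison, quasicontinuous scale, and projection surjectivity and injectivity. The last two conditions assert existence and uniqueness of multiplier projections with prescribed traces.

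A further extension by Ng and Thiel, to σ-unital simple pure algebras with properly infinite corona, is announced in [NW, Section 3]. I have not seen its proof. Both extensions allow trace spaces that are not treated here.

### What is new

For positive elements, $a\precsim b$ means that $z_n^*bz_n\to a$ for some sequence $(z_n)$. Let $\tau$ be a tracial state on $A$, extended to matrices as $\tau\otimes\mathrm{Tr}$, and put $d_\tau(a)=\lim_n\tau(a^{1/n})$. We say that $A$ has *strict comparison with respect to $\tau$* if $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$ for all positive matrices $a,b$ over $A$.

**Theorem B.** *Let $A$ be a unital C\*-algebra with strict comparison with respect to a faithful tracial state, and let $B=A\otimes\mathcal K$. If $x\in M(B)$ is self-adjoint and $\pi(x)$ is not invertible, then $x$ is a norm limit of invertible self-adjoint elements of $M(B)$. Consequently, $M(B)/B$ has real rank zero.*

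The algebras in Theorem A are known to have strict comparison; Section 4 recalls why. So Theorem B contains Theorem A.

The main contribution is the proof of Theorem B in Section 3. It uses no K-theory, exponential length, stable rank one or pure infiniteness. It needs no prior information about ideals, projections or comparison in $M(B)$. Beyond textbook operator algebra, its only input is the elementary fact (R) below.

The idea is as follows. We need a projection in $M(B)$ that separates the positive and negative spectrum of $x$ away from $0$. The spectral projection $1_{(2\varepsilon,\infty)}(x)$ separates them, but need not be a multiplier. We make it one by rotating its lower edge into the spectral subspace near $0$ and out to infinity. There is always enough room: either that subspace has infinite trace, or the edge can be chosen with arbitrarily small trace.

The reduction to a separating projection is standard [BP]. The construction in Lemma 2 is modelled on Kasparov's stabilization theorem [Ka]. A conclusion of the same form as Theorem B, for ideals of real rank zero with purely infinite simple quotient, appears in [Be, Lemma 3.1].

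Section 5 is not needed for Theorems A and B. It gives a short proof of the other theorem of [LN, Section 5], that $K_1(J)=0$, and improves the accompanying length bound from $7\pi$ to $5\pi$.

## 2. Setting

Let $A$ and $B$ be as in Theorem B, and let $\tau$ be the given tracial state. Represent $B$ on $L^2(A,\tau)\otimes\ell^2$ and put $N=B''$. The trace $\tau\otimes\mathrm{Tr}$ is a faithful normal trace on $N$, which we again call $\tau$. We identify
$$M=M(B)=\{x\in N: xB+Bx\subseteq B\}.$$
Write $[z]\in N$ for the range projection of $z$. Call a projection *open* if it equals $[b]$ for some $b\in B_+$.

Put $s=1\otimes\operatorname{diag}(2^{-1},2^{-2},\dots)\in B$. Then $0\le s\le1$, $s$ is injective, $\overline{sB}=B$, and $\tau(s)<\infty$. Recall that $\overline{zz^*B}=\overline{zB}$ for $z\in M$. Hence, for $g\in M$ with $0\le g\le 1$, the element $w=gsg\in B_+$ satisfies
$$[w]=[g],\qquad \overline{wB}=\overline{gB},\qquad \tau(w)\le\tau(s)<\infty. \tag{1}$$
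In particular, $1_U(x)$ is open whenever $x\in M$ is self-adjoint and $U\subseteq\mathbb R$ is open. To see this, take $g=\chi(x)$, where $\chi\colon\mathbb R\to[0,1]$ is continuous and nonzero exactly on $U$.

We use the following standard fact about positive elements [R1, Propositions 2.2 and 2.4].

**(R)** If $\|a-b\|<\delta$, then $(a-\delta)_+\precsim b$. If $a\precsim b$ and $\delta>0$, then $(a-\delta)_+=z^*bz$ for some $z$.

Strict comparison passes from matrices to $B$:

**(C)** If $a,b\in B_+$ and $\tau([a])<\tau([b])$, then $a\precsim b$ in $B$.

Indeed, let $a_r$ and $b_r$ be the compressions of $a$ and $b$ to $M_r(A)$. Then $a_r\precsim a$ and $b_r\precsim b$, and $\tau([b_r])\to\tau([b])$ by (R). So $a_r\precsim b_r\precsim b$ for large $r$, and $a_r\to a$.

## 3. Proof of Theorem B

The first lemma finds room at infinity.

**Lemma 1.** *Let $k\in M$ satisfy $0\le k\le1$ and $\|\pi(k)\|=1$. There are mutually orthogonal nonzero open projections $p_1,p_2,\ldots\le[k]$ such that*
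$$\Big\|s\sum_{n>m}p_n\Big\|\to0\qquad(m\to\infty). \tag{2}$$
*If $p=1_{\{1\}}(k)$ has infinite trace, we can arrange that $\tau(p_n)=\infty$ for all $n$.*

*Proof.* Put
$$h=1-k^2+ksk\in M_+,\qquad e_t=1_{(0,t)}(h)\quad(0<t\le1).$$
Since $h$ is the identity on $\ker k$, we have $e_t\le[k]$. Since $(1-k)^2\le1-k^2$, every vector $\xi$ satisfies
$$\|s^{1/2}\xi\|^2\le2\|s^{1/2}k\xi\|^2+2\|(1-k)\xi\|^2\le2\langle h\xi,\xi\rangle .$$
Thus $s\le 2h$. It follows that $h$ is injective and that $\|se_t\|^2\le2t$.

The element $\pi(h)=1-\pi(k)^2$ is not invertible, so neither is $h$. As $h$ is injective, this gives $e_t\ne0$ for all $t$.

We also have $1\le e_t+h/t$ and $php=psp$. Compressing the inequality by $p$ gives
$$\tau(p)\le\tau(e_t)+\tau(s)/t .$$
So if $\tau(p)=\infty$, then $\tau(e_t)=\infty$ for all $t$.

By normality, we can now choose $1=t_0>t_1>\cdots\to0$ such that each projection $q_j=1_{(t_j,t_{j-1})}(h)$ is nonzero, with $\tau(q_j)\ge1$ if $\tau(p)=\infty$. Partition the positive integers into infinite sets $I_1,I_2,\dots$ and put $p_n=\sum_{j\in I_n}q_j$.

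These are the spectral projections of $h$ for disjoint open sets. They are nonzero, and they have infinite trace if $\tau(p)=\infty$. For each $j$ we have $\sum_{n>m}p_n\le e_{t_j}$ once $m$ is large, which gives (2). ∎

The second lemma moves a right ideal into that room.

**Lemma 2.** *Let $p_1,p_2,\dots$ be mutually orthogonal nonzero open projections satisfying (2). Let $g\in M$ with $0\le g\le1$, and put $R=\overline{gB}$. Suppose that*

1. *$\tau(p_n)=\infty$ for all $n$, or*
2. *$\tau([g])<\tau(p_1)$.*

*Then there is $v\in N$ such that*
$$v^*v=[g],\qquad vv^*\le\sum_n p_n,\qquad vR\subseteq B,\qquad v^*B\subseteq R .$$

*Proof.* Put $w=gsg$ and $\mu(U)=\tau(1_U(w))$. Choose $2=\delta_0>\delta_1>\cdots\to0$ such that the intervals $U_n=(\delta_{n+1},\delta_{n-1})$ satisfy
$$\mu(U_n)<\tau(p_n)\qquad(n\ge1). \tag{3}$$
In case 1 any such sequence works, because $\mu(U_n)\le\tau(w)/\delta_{n+1}<\infty$. In case 2 we have $\mu((0,2))=\tau([g])<\tau(p_1)$, which gives (3) for $n=1$. It also shows that $\mu$ is finite on $(0,2)$. So for $n\geq2$ we can take $\delta_{n-1}$ so small that $\mu((0,\delta_{n-1}))<\tau(p_n)$.

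Choose nonnegative functions $\varphi_n,\psi_n\in C_c(U_n)$ such that $\sum_n\varphi_n=1$ on $(0,1]$ and $\psi_n=1$ on the support of $\varphi_n$. Write $p_n=[b_n]$ with $b_n\in B_+$. By (3) and (C), we have $\psi_n(w)\precsim b_n$. By (R), there is $z_n\in B$ with $z_n^*b_nz_n=(\psi_n(w)-\frac12)_+$. The element
$$v_n=\sqrt2\,b_n^{1/2}z_n\varphi_n(w)^{1/2}\in B$$
then satisfies
$$v_n^*v_n=\varphi_n(w),\qquad v_n=p_nv_n,\qquad v_n^*\in\overline{wB}=R .$$

The $v_n$ have orthogonal ranges, and $\sum_n v_n^*v_n=[w]=[g]$ strongly. Hence $v=\sum_nv_n$ converges strongly, with $v^*v=[g]$ and $vv^*\le\sum_n p_n$. The tails $r_m=\sum_{n>m}v_n$ are contractions, and
$$\|r_mw\|^2=\Big\|w^2\sum_{n>m}\varphi_n(w)\Big\|\le\delta_m^2\to0,\qquad \|r_m^*s\|\le\Big\|s\sum_{n>m}p_n\Big\|\to0 .$$
Therefore $vw\in B$ and $v^*s\in R$. Since $R=\overline{wB}$ and $B=\overline{sB}$, it follows that $vR\subseteq B$ and $v^*B\subseteq R$. ∎

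**Proof of Theorem B.** Let $x\in M$ be self-adjoint with $\pi(x)$ not invertible, and put $\nu(U)=\tau(1_U(x))$. Either every neighbourhood of $0$ has infinite measure, or some neighbourhood has finite measure. So for all sufficiently small $\varepsilon>0$,
$$\nu([-\varepsilon,\varepsilon])=\infty\qquad\text{or}\qquad\nu([-3\varepsilon,3\varepsilon])<\infty .$$
Fix such an $\varepsilon$.

*Step 1: the room.* Let $k=\kappa(x)$, where $\kappa\colon\mathbb R\to[0,1]$ is continuous, equals $1$ on $[-\varepsilon,\varepsilon]$, and vanishes outside $(-2\varepsilon,2\varepsilon)$. Since $0$ is in the spectrum of $\pi(x)$, we have $\|\pi(k)\|=1$. Take projections $p_n\le[k]$ from Lemma 1.

In the first case, arrange that $\tau(p_n)=\infty$ for all $n$, and put $\beta=3\varepsilon$. In the second case, choose $\beta\in(2\varepsilon,3\varepsilon]$ so close to $2\varepsilon$ that $\nu((2\varepsilon,\beta))<\tau(p_1)$.

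*Step 2: the projection.* Let $f$ be the continuous function that is $0$ on $(-\infty,2\varepsilon]$, is $1$ on $[\beta,\infty)$, and is linear in between. Put
$$a=f(x),\qquad b=(1-a^2)^{1/2},\qquad g=ab .$$
Then $[g]=1_{(2\varepsilon,\beta)}(x)$, so Lemma 2 applies in both cases. Let $v$ and $R$ be as in that lemma, and define
$$V=a+vb .$$
Since $vv^*\le[k]$ and $ak=0$, we have $av=0$. Hence
$$V^*V=a^2+b[g]b=1_{(2\varepsilon,\infty)}(x).$$
So $V$ is a partial isometry, and
$$P=VV^*=a^2+vg+gv^*+vb^2v^*$$
is a projection.

We have $gB\subseteq R$, $v^*B\subseteq R\subseteq B$ and $vR\subseteq B$. Also $bR\subseteq R$, because $b$ commutes with $g$. So each of the four terms of $P$ maps $B$ into $B$ by left multiplication. As $P$ is self-adjoint, $P\in M$.

*Step 3: the gap.* The operator $V$ fixes every vector in the range of $1_{[3\varepsilon,\infty)}(x)$, since $a=1$ and $b=0$ there. Moreover, $[V]\le[a]+[k]$. Thus
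$$1_{[3\varepsilon,\infty)}(x)\le P\le1_{(-2\varepsilon,\infty)}(x).$$
Consequently the self-adjoint element
$$y=(x-3\varepsilon)_+-(-x-3\varepsilon)_++\varepsilon(2P-1)\in M$$
commutes with $P$ and satisfies $yP\ge\varepsilon P$ and $y(1-P)\le-\varepsilon(1-P)$. So $y$ is invertible, and $\|x-y\|\le4\varepsilon$. This proves the first assertion.

Finally, every self-adjoint element of $M/B$ has the form $\pi(x)$ with $x$ self-adjoint. Either it is already invertible, or it is a limit of the invertible self-adjoint elements $\pi(y)$ just constructed. ∎

**Remark.** Stability of $B$ was not used in this section, and the argument works for finitely many traces. Let $B$ be a nonunital C\*-algebra acting nondegenerately on a Hilbert space, with a strictly positive contraction $s$. Let $\tau_1,\dots,\tau_l$ be normal traces on $B''$, each faithful on $B$ and finite on $s$. Suppose that, for $a,b\in B_+$, we have $a\precsim b$ whenever $\tau_i([a])<\tau_i([b])$ for all $i$.

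Then the conclusions of Theorem B hold for $B$. Indeed, each trace falls into one of the two cases of the proof. Each requires only that $\varepsilon$, $t_j$, $\beta-2\varepsilon$ and $\delta_n$ be sufficiently small when they are chosen. Finitely many such requirements can be met at once.

## 4. Proof of Theorem A

The unique tracial state $\tau$ of $A$ is faithful, because $A$ is simple. By Theorem B, it remains to check strict comparison with respect to $\tau$.

For exact $A$, and in particular for $\mathcal Z$, this is [R2, Corollary 4.6]. Since Theorem A does not assume exactness, we include the routine deduction from two standard results.

* **(Rørdam [R2, Theorem 4.5].)** Let $A$ be $\mathcal Z$-stable and let $a,b$ be positive matrices over $A$. If $a\otimes1_m\precsim b\otimes1_n$ for some $m>n$, then $a\precsim b$.
* **(Lin [L2, Sections 3.6 and 3.7].)** A unital simple C\*-algebra $D$ of tracial rank zero has real rank zero. If $p,q$ are projections over $D$ with $\sigma(p)<\sigma(q)$ for every tracial state $\sigma$, then $p\precsim q$.

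The algebra $D=A\otimes U$ has a unique tracial state $\sigma$, and it has strict comparison with respect to $\sigma$. Indeed, suppose that $d_\sigma(a)<d_\sigma(b)$. By real rank zero, the hereditary subalgebras generated by $a$ and by $b$ have approximate units of projections [BP]. Choose a projection $q$ in the second with $\sigma(q)>d_\sigma(a)$. Every projection $p$ in the first satisfies $pap\precsim p\precsim q\precsim b$. Letting $pap\to a$ gives $a\precsim b$.

Now let $a,b$ be positive matrices over $A$ with $d_\tau(a)<d_\tau(b)$. Choose $n$ with $(n+1)d_\tau(a)<n\,d_\tau(b)$. Then
$$a\otimes1_{n+1}\otimes1_U\precsim b\otimes1_n\otimes1_U$$
over $D$. Let $\delta>0$. Since $D$ is the closure of an increasing union of unital subalgebras $A\otimes M_l$, fact (R) gives
$$(a-\delta)_+\otimes1_{(n+1)l}\precsim b\otimes1_{nl}$$
over $A$, for some $l$. By Rørdam's theorem, $(a-\delta)_+\precsim b$. As $\delta$ was arbitrary, $a\precsim b$. ∎

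## 5. A complement: $K_1(J)=0$

Keep the setting of Section 2, and let $J$ be the norm closure of $\{x\in M:\tau(x^*x)<\infty\}$. This is a proper ideal of $M$ containing $B$. Under the hypotheses of Theorem A it is the ideal studied in [LN]. Theorem 5.7 there states that $K_1(J)=0$ and that every unitary in $\tilde J$ has exponential length at most $7\pi$.

Like [LN], we use an infinite repetition argument going back to Elliott [El]. The simplification is that functional calculus alone shrinks the support of a unitary, along a path of length at most $2\pi$.

**Proposition C.** *Under the hypotheses of Theorem B, $K_1(J)=0$, and every unitary in $\tilde J$ has exponential length at most $5\pi$.*

*Proof.* We show that each unitary $u\in1+J$ is joined to $1$, through unitaries in $1+J$, by a path of length at most $4\pi$ plus an arbitrarily small error. Multiplying by a scalar adds at most $\pi$. Applying the result to each $M_n(A)$ then gives $K_1(J)=0$.

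If $\chi\in C(\mathbb T)_+$ vanishes near $1$, then $\chi(u)$ lies in the Pedersen ideal of $J$, hence in every dense ideal of $J$. So $\tau(1_K(u))<\infty$ for every compact set $K\subseteq\mathbb T\setminus\{1\}$.

*Making room.* Let $k=\kappa(u)$, where $\kappa\colon\mathbb T\to[0,1]$ is continuous, equals $1$ near $1$, and is supported in a short arc. Then $1-k\in J$, so $\|\pi(k)\|=1$. Also $\tau(1_{\{1\}}(k))=\infty$. Replacing $u$ by a nearby continuous function of $u$ that collapses this arc to $1$, we may assume that $uk=k$.

Lemmas 1 and 2, with $g=1$, give an isometry $v\in M$ with $uv=v$. Put $e=1-vv^*$, so that $u-1\in eJe$. Choose isometries $S_1,S_2,\ldots\in1\otimes B(\ell^2)$ with orthogonal ranges, and put $T_0=e$ and $T_n=vS_ne$ for $n\ge1$. For unitaries $z_n\in1+eJe$, the strictly convergent sum
$$\langle z_0,z_1,\dots\rangle=1+\sum_{n\ge0}T_n(z_n-1)T_n^*$$
is a unitary in $M$. It lies in $1+J$ if $\sum_{n\ge1}\tau([z_n-1])<\infty$.

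*Shrinking supports.* Write $u=e^{2\pi iy}$ by Borel functional calculus, with $y\in N$ and $0\le y\le1$. Choose decreasing intervals $L_n=(\frac12,\frac12+\eta_n)$, with $0<\eta_n<\frac12$, such that $\tau(1_{L_n}(y))\le2^{-n}$.

Let $\theta_0(t)=t$. For $n\ge1$, let $\theta_n$ be the continuous function that is $0$ to the left of $L_n$, is $1$ to the right of $L_n$, and is linear on $L_n$. Put
$$u_n=e^{2\pi i\theta_n(y)},\qquad c_n=(\theta_{n+1}-\theta_n)(y)\qquad(n\ge0).$$
Both $u_n-1$ and $c_n$ are continuous functions of $u$ vanishing at $1$, so they lie in $eJe$. For $n\ge1$, their range projections have trace at most $2^{-n}$.

*The path.* There are homotopies
$$u=\langle u_0,1,1,\dots\rangle\ \sim\ \langle u_0,u_1^*,u_1,u_2^*,u_2,\dots\rangle\ \sim\ \langle u_1,u_1^*,u_2,u_2^*,u_3,\dots\rangle\ \sim\ 1 .$$
The middle one is multiplication by $e^{2\pi itc}$ for $0\le t\le1$, where $c=\sum_{n\ge0} T_{2n}c_nT_{2n}^*\in J$. Since $\|c\|\le1$, it has length at most $2\pi$.

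The first and third use the standard path
$$\operatorname{diag}(z,1)\,\rho_t\operatorname{diag}(z^*,1)\,\rho_t^*\qquad(0\le t\le\pi/2)$$
from $1$ to $\operatorname{diag}(z,z^*)$, where $\rho_t$ is rotation by the angle $t$. For the first homotopy, run this path simultaneously in the pairs of positions $(1,2),(3,4),\dots$. For the third, run it backwards in the pairs $(0,1),(2,3),\dots$.

Each of these two homotopies has speed at most $2$, hence length at most $\pi$. Both stay in $1+J$, because the block involving $u_n$ is the identity off a projection of trace at most $2\cdot2^{-n}$. The total length is at most $4\pi$. ∎
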